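# Emergent Vacuum Angle in Non-Perturbative QED with Dynamical Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Berry phase of the Dirac sea produces a vacuum angle in four-dimensional lattice QED when the photon is massless and fully quantized. The theory has one Wilson fermion of complex mass and no $\theta$ term. For every sufficiently small charge $e$, the flux sectors of a growing torus satisfy $Z_\nu/Z_0\to\exp(-2\pi^2|\nu|^2/e_R^2+i\theta_RQ(\nu))$, where $Q$ is the instanton number. As $e\to0$, the angle $\theta_R$ tends to an explicit geometric phase of the fermionic vacuum. Any angle other than $0$ and $\pi$ can be obtained by a choice of the mass. The result involves neither an adiabatic approximation nor a truncated expansion in $e$.

**Introduction**: Most quantitative knowledge of quantum electrodynamics comes from its expansion in the charge. Topological sectors are invisible to that expansion, and the massless photon makes them hard to control by other means.

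Gamboa [1] proposed that the Berry phase [2] of the fermionic vacuum acts as an emergent vacuum angle $\Delta\alpha$ in QED$_4$, so that $Z=\sum_n\mathrm e^{in\Delta\alpha}Z_n$. The argument is formal and relies on the adiabatic approximation, as do its continuations [3]. It does not evaluate $\Delta\alpha$ or $Z_n$, and it does not show that the effect survives photon fluctuations in large volumes.

Several parts of this picture are known. In a classical background, Wilson fermions of complex mass induce a $\theta$ term [4], which can be understood as a Berry phase [5–7]. For Ginsparg–Wilson fermions the phase of the mass can be traded exactly for $\theta$ [8], although this does not determine the weights of the sectors. The weights are known for free Maxwell theory with $\theta$ inserted by hand [9–11]. With interacting photons, Dimock [12] treated bounded fields, and Dimock and Hurd [13] proved that QED with an ultraviolet cutoff and heavy fermions flows to a free photon field. To our knowledge, an induced angle and its sector weights have not been constructed in the interacting theory.

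In this Letter we carry out that construction. The fermion determinant is complex, so probabilistic methods do not apply. We use the polymer renormalization group of [13,14], with large-field weights modelled on [15]. The key point is that the only imaginary marginal coupling multiplies an exactly topological lattice density. It can therefore be tuned while the photon covariance stays real.

**Developing the Idea**: Let $\Lambda=(\mathbb Z/L\mathbb Z)^4$. We use the Villain formulation without monopoles [10]. A gauge field is a pair $\mathfrak a=(U,F)$, where $U$ assigns a phase to each link, $F$ is a closed real 2-cochain, and $\mathrm e^{iF}$ is the plaquette variable of $U$. A real 1-cochain $\alpha$ acts by $\mathfrak a+\alpha=(U\mathrm e^{i\alpha},F+d\alpha)$.

The fluxes of $F$ through the coordinate planes are $2\pi\nu$ with $\nu\in\mathbb Z^6$. The instanton number is
$$Q(\nu)=\operatorname{Pf}\nu=\nu_{12}\nu_{34}-\nu_{13}\nu_{24}+\nu_{14}\nu_{23}.$$
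Fix a field $\mathfrak a_\nu$ of constant strength $B_\nu=2\pi\nu/L^2$. Every field in the sector $\nu$ is gauge equivalent to $\mathfrak a_\nu+A$, with $A$ the sum of a coexact and a constant cochain. The generating functional of the sector is
$$Z_\nu(J)=\int\mathcal DA\,\exp\Big(-\frac{\|F\|^2}{2e^2}+\langle J_L,F\rangle\Big)\det(D_W+m+i\mu\gamma_5),\qquad Z_\nu=Z_\nu(0).\tag1$$
Here $\mathcal DA$ is Lebesgue measure on coexact cochains times the uniform measure on constants modulo $2\pi/L$. In terms of the covariant shifts $T_\rho$,
$$D_W=\tfrac12\sum_\rho\big[\gamma_\rho(T_\rho-T_\rho^\dagger)+2-T_\rho-T_\rho^\dagger\big],\qquad\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4 .$$
The source is $J_L(x)=L^{-2}J(x/L)$, where $J$ is a real 2-form on the unit torus whose components are trigonometric polynomials. We write $\Pi$ for the orthogonal projection onto exact 2-forms.

Put $v(k)=(\sin k_1,\dots,\sin k_4,\ m+\sum_\rho(1-\cos k_\rho))$ and define the Berry angle
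$$\theta_B=\frac{2\operatorname{sgn}\mu}{\pi^2}\int_{|\mu|}^\infty d\lambda\int_{[-\pi,\pi]^4}d^4k\,\frac{\det(v,\partial_1v,\dots,\partial_4v)}{(|v|^2+\lambda^2)^3}.\tag2$$

**Theorem.** *Let $m\in\mathbb R$ and $\mu\ne0$. There are odd integers $M,\ell$ and constants $e_0,\kappa,C_0>0$ with the following property. For each $0<e<e_0$ there are $e_R>0$ and $\theta_R\in\mathbb R$ such that, for all $L=M\ell^N$ with $N\ge1$, one has $Z_0\neq0$ and*
$$\frac{Z_\nu}{Z_0}=\exp\Big(-\frac{2\pi^2|\nu|^2}{e_R^2}+i\theta_RQ(\nu)\Big)(1+\delta_\nu),\qquad|\delta_\nu|\le C_0L^{-\kappa}\mathrm e^{C_0|\nu|^2}.\tag3$$
*With a source,*
$$\lim_{N\to\infty}\frac{Z_\nu(J)}{Z_0}=\exp\Big(-\frac{2\pi^2|\nu|^2}{e_R^2}+i\theta_RQ(\nu)+2\pi\langle J,\nu\rangle+\frac{e_R^2}2\|\Pi J\|^2\Big).\tag4$$
*Moreover,*
$$\theta_R=\theta_B+O(e^\kappa)\pmod{2\pi},\qquad e_R^{-2}=e^{-2}+\chi+O(e^\kappa),\tag5$$
*where $\chi$ is the one-loop vacuum polarization at zero momentum. The constants can be chosen uniformly for $(m,\mu)$ in compact subsets of $\{\mu\ne0\}$.*

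**Adiabatic approximation**: We first freeze the photon. The operator $H=\gamma_5(D_W+m)$ is Hermitian, $\|H\|\le8+|m|$, and
$$\det(D_W+m+i\mu\gamma_5)=\mu^{4L^4}\exp\operatorname{Tr}\varphi(H),\qquad\varphi(t)=\log(1+t/i\mu).$$
The function $\varphi$ is analytic near the real axis. Its Chebyshev truncations $\varphi_k$, of degree $k$, converge geometrically on a complex neighbourhood of $[-8-|m|,8+|m|]$. Cauchy's formula for functions of an operator gives
$$\|\varphi(H)-\varphi_k(H)\|\le C_\varphi\mathrm e^{-c_\varphi k}.\tag6$$
This holds for every field and for the restriction of $H$ to any set of sites. It also holds after a complex shift $\alpha$ with $\sup|\alpha|\le c_\varphi$. The constants depend only on $m$ and $\mu$.

Gauge transformations, proper lattice isometries and charge conjugation $\mathfrak a\to-\mathfrak a$ preserve the spectrum of $H$. Reflections reverse it, and $\varphi(-t)=\overline{\varphi(t)}$.

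Consider a quadratic form on constant 2-forms that is invariant under proper lattice isometries and is conjugated by improper ones. The four coordinate reflections force its real part to contain only the terms $B_{\rho\sigma}^2$. They force its imaginary part to contain only products with four distinct indices. Permutations then show that it equals
$$q_u(B)=\tfrac12u'|B|^2-\frac{iu''}{4\pi^2}\operatorname{Pf}B,\qquad u=(u',u'')\in\mathbb R^2.\tag7$$

**Lemma 1.** *There are constants $\mathcal W_0$ and $\chi\in\mathbb R$ such that, for fixed $\nu$ and uniformly in constant $A$,*
$$\operatorname{Tr}\varphi(H[\mathfrak a_\nu+A])=L^4\mathcal W_0-2\pi^2\chi|\nu|^2+i\theta_BQ(\nu)+O(L^{-4}).$$

*Proof.* For a constant field $B$ on $\mathbb Z^4$, let $\mathcal W(B)=\operatorname{tr}\varphi(H)(0,0)$. Closed walks shorter than $L$ do not wind around the torus. Hence, by (6), the left side is $L^4\mathcal W(B_\nu)$ up to an exponentially small error.

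The contribution of $\varphi_{k+1}-\varphi_k$ to $\mathcal W$ involves only links on which the potential is $O(k|B|)$. It is therefore analytic and exponentially small in $k$ on a strip of width of order $1/k$. So $\mathcal W$ is smooth. By symmetry, $\mathcal W=\mathcal W_0-q_{(\chi,\theta)}+O(|B|^4)$ for some real $\chi,\theta$.

It remains to find $\theta$. We may take $\mu>0$, so that
$$\operatorname{Im}\varphi(t)=-\int_\mu^\infty \frac{t\,d\lambda}{t^2+\lambda^2}.$$
Write $H=\sum_{a=1}^5\Gamma_av_a$, with $\Gamma_\rho=i\gamma_5\gamma_\rho$ and $\Gamma_5=\gamma_5$. These matrices anticommute, and $\Gamma_1\cdots\Gamma_5=1$. Thus
$$H^2+\lambda^2=G^{-1}+E,\qquad G^{-1}=\sum_av_a^2+\lambda^2,\qquad E=\tfrac12\sum_{a,b}\Gamma_a\Gamma_b[v_a,v_b].$$
To first order in $B$, the commutator has symbol $\pm i\sum_{\rho,\sigma}B_{\rho\sigma}\partial_\rho v_a\partial_\sigma v_b$.

Traces of one or three $\Gamma$'s vanish, and $\operatorname{tr}\Gamma_{a_1}\cdots\Gamma_{a_5}=4\epsilon_{a_1\dots a_5}$. The resolvent expansion therefore starts with $HGEGEG$. Using $\epsilon_{\rho\sigma\rho'\sigma'}B_{\rho\sigma}B_{\rho'\sigma'}=8\operatorname{Pf}B$, we get
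$$\operatorname{tr}\frac H{H^2+\lambda^2}(0,0)=-8\operatorname{Pf}B\int\frac{d^4k}{(2\pi)^4}\frac{\det(v,\partial_1v,\dots,\partial_4v)}{(|v|^2+\lambda^2)^3}+o(|B|^2).$$
The left side is $O(|B|^2\lambda^{-6})$, so we may integrate over $\lambda$. This gives $\theta=\theta_B$. ∎

Take $\nu_{12}=\nu_{34}=1$ and the other components zero. Euclidean time evolution then slowly threads one flux quantum through the third circle, in the presence of unit magnetic flux. This is a closed loop of spatial gauge fields modulo gauge transformations. The phase $\theta_B$ gained by the vacuum is the Berry phase considered in [6].

**Scales and norms**: We now restore the photon. The parameters below are chosen in the order $\ell,b,\varepsilon,M,h,g_0$. The integers $\ell,M\ge1000$ are odd, $b$ is large, and $\varepsilon,h,g_0$ are small. Until the proof of the Theorem, $C$ denotes an absolute constant and any further dependence is displayed.

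*Polymers.* Put $r_j=M\ell^j$ and $h_j=2^jh$. For $j\le N$, tile $\Lambda$ by $j$-blocks $\Delta$ of side $r_j$, one of them centred at the origin. A $j$-polymer $X$ is a union of $|X|$ blocks. Blocks are adjacent if they touch, even at a corner. A connected polymer is *small* if $|X|\le16$, and *large* otherwise.

Let $X^*$ be the set of sites within sup-distance $r_j/8$ of $X$. Let $\bar X$ be the smallest $(j+1)$-polymer containing $X$. We require
$$b^{1/32}\ge3^{\ell^4},\qquad\sum_{Y\supset\Delta,\ Y\text{ connected}}b^{-|Y|/4}\le\tfrac1{32}.\tag8$$

An *activity* is a family of $C^3$ functions $K(X,\mathfrak a)$, indexed by connected polymers, with three properties:

- $K(X,\cdot)$ depends only on the plaquettes touching $X$ and on their links.
- It is gauge invariant and even in $\mathfrak a$.
- An isometry that preserves the tiling, applied to both $X$ and $\mathfrak a$, leaves it unchanged if proper and conjugates it if improper.

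Every operation below preserves these properties. We extend $K$ multiplicatively over components, with $K(\emptyset)=1$, and put $\Xi(K)=\sum_XK(X)$.

*Covariances.* We use the finite-range decomposition of [16]. It provides polynomials $C_j(\lambda)$ of degree at most $r_j/4$, nonnegative on $[0,16]$, such that
$$\sum_{j\ge1}C_j(\lambda)=\frac1\lambda,\qquad C_{j+1}(\lambda)\le C(\ell,M)\,r_j^2(1+r_j^2\lambda)^{-10}\qquad(0<\lambda\le16).\tag9$$
Evaluate them at the Laplacian $\mathcal L=dd^*+d^*d$, which acts componentwise on 1-cochains. On the torus, redefine $C_{N+1}$ as $\sum_{j>N}C_j$ on nonconstant modes and as zero on constants. It still obeys the bound in (9), since $L^2\lambda\ge16$ on these modes. Let $\zeta_1,\dots,\zeta_{N+1}$ be independent centred Gaussian 1-cochains with these covariances. For $j\le N$, the covariance of $\zeta_j$ has range at most $r_j/4$.

*Weights.* Set $\mathcal T_j=g_0\,d\,C_j^{1/2}$ and
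$$p_j(X,F)=h_j^{-2}\sum_{x\in X^*}\sum_{s\le6}r_j^{2s}|\nabla^sF(x)|^2 .$$
Starting from $w^\sharp_{-1}=0$, define
$$w_j=w^\sharp_{j-1}+p_j,\qquad w_j^\sharp(X,F)=\sup_\eta\big[w_j(X,F+\mathcal T_{j+1}\eta)-\tfrac12\|\eta\|^2\big].$$

**Lemma 2.** *Let $g_0/h$ be small, depending on $\ell$ and $M$.*

*(a) The functions $w_j$ and $w_j^\sharp$ are nonnegative quadratic forms in $F$. They increase with $X$, involve $F$ only within distance $7$ of $X^*$, and satisfy*
$$w_j\le w_j^\sharp\le3h^{-2}\sum_{x\in X^*}\sum_{s\le6}r_j^{2s}|\nabla^sF(x)|^2.$$

*(b) The weight $w_j$ is additive over the components of a $j$-polymer, and $w_j^\sharp$ over those of a $(j+1)$-polymer.*

*(c) For $0\le g\le g_0$,* $\quad\mathbb E\exp w_j(X,F+g\,d\zeta_{j+1})\le2^{|X|}\exp w_j^\sharp(X,F)$.

*Proof.* Unwinding the definition gives
$$w_j^\sharp(X,F)=\sup_{\eta_1,\dots,\eta_{j+1}}\Big[\sum_{i=0}^jp_i\Big(X,F+\sum_{k=i+1}^{j+1}\mathcal T_k\eta_k\Big)-\frac12\sum_k\|\eta_k\|^2\Big].$$
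By (9), $\lambda\sum_{k>i}C_k(\lambda)\le C(\ell,M)(1+r_i^2\lambda)^{-6}$. Cauchy–Schwarz in Fourier space then yields
$$p_i\Big(\Lambda,\sum_{k>i}\mathcal T_k\eta_k\Big)\le C(\ell,M)\,4^{-i}g_0^2h^{-2}\sum_k\|\eta_k\|^2.\tag{10}$$
Since $p_i(F+F')\le2p_i(F)+2p_i(F')$, we obtain $w_j^\sharp\le2\sum_{i\le j}p_i$. This proves (a).

For a nonnegative quadratic form $w$ and a standard Gaussian $\eta$, with $2\mathcal T^*w\mathcal T<1$,
$$\mathbb E\,\mathrm e^{w(F+\mathcal T\eta)}=\det(1-2\mathcal T^*w\mathcal T)^{-1/2}\exp\sup_\eta\big[w(F+\mathcal T\eta)-\tfrac12\|\eta\|^2\big].\tag{11}$$
Hence $\mathrm e^{w_j^\sharp}$ is the expectation of $\exp\sum_{i\le j}p_i(X,F+g_0\sum_{k=i+1}^{j+1}d\zeta_k)$, normalized to $1$ at $F=0$. The same holds for $w_j$, with $k\le j$. These expectations factorize by the finite range property, which gives (b).

Finally, (10) gives $\|\mathcal T_{j+1}^*w_j\mathcal T_{j+1}\|\le1/4$. By (9), $\mathbb E|\nabla^sd\zeta_{j+1}(x)|^2\le C(\ell,M)r_j^{-4-2s}$ for $s\le6$. So by (a), the trace of the same operator is at most $C(\ell,M)g_0^2h^{-2}|X|$. Now (c) follows from (11), since reducing $g$ reduces both factors. ∎

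*Norms.* Let $\|\alpha\|_{j,X}=\max_{s\le2}\sup_{X^*}r_j^{1+s}|\nabla^s\alpha|$, and define
$$|K(X)|_{j,\mathfrak a}=\sum_{k=0}^3\frac1{k!}\sup_{\|\alpha_i\|_{j,X}\le h_j}|D^kK(X,\mathfrak a)(\alpha_1,\dots,\alpha_k)|,$$
$$\|K\|_j=\sup_{X\text{ connected},\ \mathfrak a}b^{|X|}\,\mathrm e^{-w_j(X,F)}\,|K(X)|_{j,\mathfrak a}.$$
The first seminorm is submultiplicative. For a fixed function, it does not increase when the set $X$ or the scale $j$ in its definition is enlarged.

**Lemma 3.** *Let $K^\sharp$ and $f$ be activities at scale $j$, and let $\delta\le1/3$. Suppose that for all connected $Y$,*
$$|K^\sharp(Y)|_{j,\mathfrak a}\le\delta\, b^{-33|Y|/32}\mathrm e^{w^\sharp_{j-1}(Y)},\qquad|f(Y)|_{j,\mathfrak a}\le\delta\, b^{-2|Y|}(1+p_j(Y)).$$
*Then $\Xi(K^\sharp)\exp\sum_{Y\,\mathrm{connected}}f(Y)=\Xi(K')$ for an activity $K'$ with $\|K'-K^\sharp-f\|_j\le12\delta^2$.*

*Proof.* Expand $\prod_Y[1+(\mathrm e^{f(Y)}-1)]$ and put
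$$K'(V)=\sum K^\sharp(V_0)\prod_{Y\in\mathcal Y}(\mathrm e^{f(Y)}-1).$$
The sum runs over polymers $V_0$ and sets $\mathcal Y$ of connected polymers whose total union is $V$. This expression is multiplicative over components.

With $t_Y=b^{-|Y|/2}$ we have $1+p\le t_Y^{-1}\mathrm e^{t_Yp}$. Therefore
$$|\mathrm e^{f(Y)}-1|\le3\delta\, b^{-3|Y|/2}\mathrm e^{2t_Yp_j(Y)},\qquad|\mathrm e^{f(Y)}-1-f(Y)|\le3\delta^2b^{-|Y|}\mathrm e^{p_j(Y)}.$$
A site belongs to at most $16$ sets $\Delta^*$. So (8) gives $\sum_{Y\subset V}2t_Yp_j(Y)\le p_j(V)$.

Let $V$ be connected, and count each component of $V_0$ as one factor. The terms with a single factor are $K^\sharp(V)$ and $\mathrm e^{f(V)}-1$. By Lemma 2(a,b), the remaining terms are bounded in total by
$$9\delta^2b^{-33|V|/32}\,2^{|V|}\prod_{Y\subset V}\big(1+b^{-15|Y|/32}\big)\,\mathrm e^{w_j(V)}\le9\delta^2b^{-|V|}\mathrm e^{w_j(V)}.\qquad∎$$

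**Integrating out the fermions**: The following expansion does not require a large mass.

**Lemma 4.** *For $M$ large and then $h$ small, $\operatorname{Tr}\varphi(H)=\mathrm{const}+\sum_YW(Y)$, where $W$ is an activity at scale $0$ and*
$$|W(Y)|_{0,\mathfrak a}\le\tfrac12\varepsilon\, b^{-2|Y|}(1+p_0(Y)).$$

*Proof.* Let $H_Y$ be the restriction of $H$ to a $0$-polymer $Y$, and set
$$W_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\operatorname{Tr}\varphi(H_Y).$$
Then $\operatorname{Tr}\varphi(H)=\sum_XW_X$, and $W_X=0$ unless $X$ is connected.

If $\varphi$ is replaced by $\varphi_k$, only closed walks of at most $k$ steps that meet every block of $X$ contribute. Such a walk meets at most $16\lceil k/M\rceil$ blocks. For large $X$ we may therefore subtract $\varphi_k$, with $k=M\lfloor(|X|-1)/16\rfloor\ge M|X|/32$, without changing $W_X$. By (6) and Cauchy's estimate,
$$|W_X|_{0,\mathfrak a}\le C(m,\mu)M^44^{|X|}\mathrm e^{-c_\varphi M|X|/32}.$$
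This is at most $\frac14\varepsilon b^{-2|X|}$ when $M$ is large. We assign $W_X$ to $Y=X$.

For small $X$, let $Y$ be the smallest rectangular polymer containing $X$. In the axial gauge on $Y$, the potential satisfies $\sup|A|\le C(M)hp_0(Y)^{1/2}$. The derivatives of $W_X$ are bounded uniformly in the field. Hence
$$|W_X-W_X(0)|_{0,\mathfrak a}\le C(m,\mu,M)\,h\,(1+p_0(Y)).$$
We assign this difference to $Y$. Both $|Y|$ and the number of terms assigned to $Y$ are bounded by absolute constants, so it suffices to take $h$ small. ∎

**Integrating out the photons**: Let $q$ be a quadratic form on constant 2-forms. Each of the $16$ orthants at a site $x$ contains six plaquettes with corner $x$. Let $q(x,F)$ be the average over orthants of $q$ evaluated on these six values of $F$. Define an activity by $S_u(\Delta)=\sum_{x\in\Delta}q_u(x,F)$ on single blocks, and by zero on other connected polymers. Then
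$$|S_u(\Delta)|_{j,\mathfrak a}\le Ch_j^2|u|(1+p_j(\Delta)),\qquad\sum_\Delta S_u(\Delta)=\tfrac12u'\|F\|^2-iu''Q(\nu).\tag{12}$$

To check the Pfaffian term, note that the average replaces each $F_{\rho\sigma}$ by its mean over the four plaquettes at $x$. In Fourier space this multiplies it by $\cos(k_\rho/2)\cos(k_\sigma/2)$. All three products in the Pfaffian thus carry the same factor $\prod_\rho\cos(k_\rho/2)$. The exact part of $F$ then cancels as in the continuum, leaving $L^4\operatorname{Pf}B_\nu=4\pi^2Q(\nu)$.

**Lemma 5.** *Take $\ell$ large. Let $j<N$ and $g\le g_0$. Let $K=S_u+R$ be an activity at scale $j$, with $\|K\|_j$ small depending only on $\ell,b$. There are a constant $\mathcal N\ne0$, a vector $\beta(R)\in\mathbb R^2$ and an activity $R'$ at scale $j+1$ such that*
$$\mathbb E\,\Xi(K,\mathfrak a+g\zeta_{j+1})=\mathcal N\,\Xi(S_{u+\beta(R)}+R',\mathfrak a),$$
$$|\beta(R)|\le\frac{C\|R\|_j}{bh_j^2},\qquad\|R'\|_{j+1}\le\tfrac14\|R\|_j+C(\ell,b)\|K\|_j^2.$$

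*Proof. Step 1: reblocking.* Write $\Phi_X(\mathfrak a)=\mathbb EK(X,\mathfrak a+g\zeta_{j+1})$ and $K^\sharp(V)=\sum_{\bar X=V}\Phi_X$. By the finite range property, $K^\sharp$ is multiplicative, and $\mathbb E\,\Xi(K)=\Xi(K^\sharp)$. If $X$ has $c(X)$ components, Lemma 2 gives
$$|\Phi_X|_{j,\mathfrak a}\le\|K\|_j^{c(X)}(2/b)^{|X|}\mathrm e^{w_j^\sharp(X)}.\tag{13}$$

For connected $X$, cut a tour of a spanning tree into stretches of $\ell$ blocks. Each stretch meets at most $16$ blocks of the next scale, so $|\bar X|\le16\lceil2|X|/\ell\rceil$. It follows that $|X|\ge\frac{17}{16}|\bar X|$ for large $X$. For every $X$ it follows that $|X|+c(X)\ge\frac{17}{16}|\bar X|$.

By (8), $\sum_{X\subset V}2^{|X|}\le b^{|V|/32}$. In units of $b^{-33|V|/32}\mathrm e^{w_j^\sharp(V)}$, we therefore have three bounds:

- The whole sum $K^\sharp(V)$ is at most $b\|K\|_j$.
- The disconnected $X$ contribute at most $b^2\|K\|_j^2$.
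- The large $X$, on which $K=R$, contribute at most $\|R\|_j$.

*Step 2: small polymers.* Let $X$ be small and $V=\bar X$. Take a cube $\square$ of side about $40r_j$, centred at a site of $X$. It lies well inside $V^*$ and does not wind around the torus. For a constant 2-form $B$, let $\alpha_B$ be its linear axial potential on $\square$. Define
$$q_X(B)=\tfrac12D^2\Phi_X(0)(\alpha_B,\alpha_B),\qquad P(X)=\Phi_X(0)+\frac1{|X|r_j^4}\sum_{x\in X}q_X(x,F).$$
These expressions are linear in $K(X)$. For $K=S_u$ we have $P(X)=\Phi_X$ exactly.

Put $\varkappa=2^{16}b^{-|X|}\|K\|_j$. By (13), $|q_X(B)|\le C\varkappa r_j^4h_j^{-2}|B|^2$. We claim that
$$|\Phi_X-P(X)|_{j+1,\mathfrak a}\le C\varkappa\,\ell^{-5}\mathrm e^{w_{j+1}(V)}.\tag{14}$$

Let $[\alpha]=h_j^{-1}\inf_\psi\|\alpha+d\psi\|_{j,X}$. By gauge invariance and (13),
$$|D^k\Phi_X(\alpha_1,\dots,\alpha_k)|\le k!\,\varkappa\,\mathrm e^{w_j^\sharp(X)}\prod_i[\alpha_i].$$
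Suppose $r_{j+1}^{1+s}|\nabla^s\alpha|\le h_{j+1}$ on $\square$ for $s\le2$. Write $\alpha=\alpha'+\alpha''$, where $\alpha'$ is the affine Taylor polynomial at the centre. On $\square$, $\alpha'$ is gauge equivalent to $\alpha_B$ with $B=d\alpha'$. Hence
$$[\alpha']\le C\ell^{-2},\qquad[\alpha'']\le C\ell^{-3}.\tag{15}$$

The field $\mathfrak a$ is gauge equivalent on $\square$ to its axial potential $A$. The discrete Sobolev inequality on cubes of side $r_{j+1}$ gives, with $p=p_{j+1}(V)$,
$$r_{j+1}^{2+s}|\nabla^sF|\le Ch_{j+1}\sqrt p\quad\text{on }V^*,\qquad s\le2.$$
The components of $A$ are sums of $F$ along lines in $\square$. So (15) also holds for $A$, with an extra factor $C\sqrt p$.

Expand $\Phi_X(A)$ to second order at $0$. The linear term vanishes by evenness. The remainder and its first three derivatives are bounded in terms of $D^3\Phi_X(tA)$, $0\le t\le1$, evaluated on three arguments obeying (15). The weight at $tA$ is $t^2w_j^\sharp(X,F)$. Their total is therefore at most $C\varkappa\ell^{-6}(1+p)^{3/2}\mathrm e^{w_j^\sharp(V)}$.

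The bilinear form $D^2\Phi_X(0)-D^2P(X)$ is bounded by $C\varkappa[\alpha_1][\alpha_2]$, and it vanishes when both arguments are affine. By (15), the quadratic terms thus differ by at most $C\varkappa\ell^{-5}(1+p)$. Since $(1+p)^{3/2}\le C\mathrm e^p$, this proves (14). The same Sobolev bound gives $|P(X)|_{j+1,\mathfrak a}\le C\varkappa(1+p)$.

*Step 3: extraction.* The quadratic form
$$\sum_{X\supset\Delta,\ X\text{ small}}|X|^{-1}r_j^{-4}q_X$$
is independent of $\Delta$ and has the symmetry required in (7). It therefore equals $q_{u+\beta(R)}$, where $\beta$ is linear in $R$ and obeys the stated bound. At scale $j+1$ put
$$f(V)=S_{u+\beta(R)}(V)-\sum_{X\text{ small},\ \bar X=V}P(X).$$
By construction, $\sum_Vf(V)$ is independent of the field. Also $f$ vanishes on large $V$. Lemma 3 thus applies with $\delta=C(\ell,b)\|K\|_j$, and gives $\Xi(K^\sharp)=\mathcal N\,\Xi(K')$.

Put $R'=K'-S_{u+\beta(R)}$. Up to an error of norm $C(\ell,b)\|K\|_j^2$,
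$$R'(V)=\sum_{X\text{ small},\ \bar X=V}(\Phi_X-P(X))+\sum_{X\text{ large},\ \bar X=V}\Phi_X.$$
The part $S_u$ cancels in the first sum, so we may apply (14) to $R$. That sum has at most $C\ell^4$ terms, each with $|X|\ge|V|$. With Step 1, the two sums have norm at most $(C\ell^{-1}+b^{-1/32})\|R\|_j$. This is at most $\frac14\|R\|_j$ for large $\ell$. ∎

**Infrared limit**: We now prove the Theorem. Given $u_0\in\mathbb R^2$, define $g$ by $g^{-2}=e^{-2}+u_0'$. By (12) and Lemma 4, the integrand of (1) at $J=0$ is a constant times
$$\exp\Big(-\frac{\|F\|^2}{2g^2}+iu_0''Q(\nu)\Big)\exp\sum_Y\big(S_{u_0}(Y)+W(Y)\big).\tag{16}$$
We choose $u_0$ so that the second factor becomes trivial at large scales.

*Tuning.* Let $\mathcal U$ be the set of sequences $(u_j)_{j\ge0}$ with
$$|u_j|\le\frac{C_1\varepsilon\,2^{-j}}{bh_j^2},$$
where $C_1$ is twice the constant in the bound on $\beta$. This set is convex, and compact in the product topology. For $e<e_0$, every sequence in it has $g\le g_0$.

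Fix such a sequence. Lemma 3, with $K^\sharp=0$, writes the second factor in (16) as $\Xi(S_{u_0}+R_0)$, where
$$\|R_0\|_0\le\tfrac12\varepsilon+C(b)\varepsilon^2\le\varepsilon.$$
Let $R_{j+1}$ be the activity $R'$ that Lemma 5 produces from $K_j=S_{u_j}+R_j$. If $\varepsilon$ is small depending on $\ell,b$, induction gives
$$\|R_j\|_j\le\varepsilon2^{-j},\qquad\|K_j\|_j\le C\varepsilon2^{-j}.\tag{17}$$

The activity of a polymer is built from the activities and covariances within it, together with the numbers $u_k$ and $\beta(R_k)$ of earlier scales. The covariances have finite range. By induction, $\beta(R_j)$ is therefore the same on all tori with $N>j$. It is continuous in $u_0,\dots,u_j$ by dominated convergence.

Consequently the map
$$(u_j)\mapsto\Big(-\sum_{k\ge j}\beta(R_k)\Big)_{j\ge0}$$
is continuous, and by (17) it sends $\mathcal U$ into itself. The Schauder–Tychonoff theorem gives a fixed point, for which $u_{j+1}=u_j+\beta(R_j)$. We set $e_R=g$ and $\theta_R=u_0''$. Neither depends on $N$.

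*Proof of (3) and (4).* The field $\zeta=\zeta_1+\dots+\zeta_{N+1}$ has covariance $\mathcal L^{-1}$ on nonconstant modes. Its exact part is a gauge transformation, and its constant part is absorbed by the average over constant $A$. So the Gaussian integral over coexact $A$ is an expectation over $g\zeta$.

Completing the square in the source shifts the field by $g^2\mathcal L^{-1}d^*J_L$. Call the shifted background $\mathfrak a$; its strength is $F=B_\nu+g^2\Pi J_L$. Now apply Lemma 5 $N$ times. At scale $N$ the torus is a single block, so
$$Z_\nu(J)=\mathcal N_L\exp\Big(-\frac{2\pi^2|\nu|^2}{g^2}+i\theta_RQ(\nu)+\langle J_L,B_\nu\rangle+\frac{g^2}2\|\Pi J_L\|^2\Big)(1+\omega).$$
The factor $\mathcal N_L\ne0$ is independent of $\nu$ and $J$. The error $\omega$ is the average over constants of $\mathbb EK_N(\Lambda,\mathfrak a+g\zeta_{N+1})$. By (17) and Lemma 2,
$$|\omega|\le C\varepsilon2^{-N}\exp\Big(3h^{-2}\sum_{s\le6}L^{2s}\|\nabla^sF\|^2\Big).$$
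For $J=0$ the exponent is $12\pi^2|\nu|^2/h^2$. This proves $Z_0\neq0$ and (3), because $2^{-N}$ is a fixed negative power of $L/M$. For fixed $\nu$ and $J$ the exponent is bounded uniformly in $L$. Taking the limit of the finitely many Fourier modes of $J_L$ gives (4).

*Proof of (5).* The derivative of $\operatorname{Tr}\varphi(H)$ with respect to one link angle is bounded by $C/|\mu|$. In four dimensions, the nonconstant part of $\zeta$ has variance bounded uniformly in $L$. So when $eL^4\le1$, Jensen's inequality shows that photon fluctuations in (1) change the determinant by a factor $1+O(eL^4)$ in expectation.

Take $\nu_{12}=\nu_{34}=1$ and the other components zero. Lemma 1 then gives
$$\frac{Z_\nu}{Z_0}=\exp\big(-4\pi^2(e^{-2}+\chi)+i\theta_B\big)\big(1+O(L^{-4})+O(eL^4)\big).$$
Compare this with (3), whose constants are independent of $e$, on a torus with $L$ within a factor $\ell$ of $e^{-1/5}$. After decreasing $\kappa$, we obtain (5).

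The mass has entered the estimates only through (6), $\|H\|$ and $1/|\mu|$. This gives the stated uniformity. ∎

**Simple example**: Let $-2<m<0$. Then $v$ never vanishes, and $\theta_B\to0$ as $\mu\to\infty$. Since $\int_0^\infty(|v|^2+\lambda^2)^{-3}d\lambda=3\pi/(16|v|^5)$ and $\operatorname{vol}S^4=8\pi^2/3$, formula (2) gives
$$\lim_{\mu\downarrow0}\theta_B=\pi\deg(v/|v|).$$
The preimages of $(0,0,0,0,1)$ are the points of $\{0,\pi\}^4$ other than the origin, with signs $\prod_\rho\cos k_\rho$. The degree is therefore $-1$, and $\theta_B$ takes every value in $(-\pi,0)$.

By (3), $\mathrm e^{i\theta_R}$ is a uniform limit of continuous functions of $\mu$ on each compact interval of positive $\mu$, once $e$ is small. Changing the sign of $\mu$ conjugates $Z_\nu$. The intermediate value theorem and (5) now give the following conclusion. For each $\theta\notin\pi\mathbb Z$ and all sufficiently small $e$, there is a $\mu$ for which the interacting theory has $\theta_R=\theta$ modulo $2\pi$.

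**Some Remarks**: For small $e_0$, the error in (3) can be summed over $\nu$. The full partition function therefore satisfies
$$\lim_{N\to\infty}\frac{\sum_\nu Z_\nu}{Z_0}=\sum_{n\in\mathbb Z}\mathrm e^{in\theta_R}\mathcal Z_n,\qquad\mathcal Z_n=\sum_{Q(\nu)=n}\mathrm e^{-2\pi^2|\nu|^2/e_R^2}>0.$$
This is the decomposition proposed in [1], with the winding number, the angle and the weights now identified. The right side is the flux sum of free Maxwell theory [9]. With $z=\exp(-2\pi^2/e_R^2)$ it equals
$$1+12z+(48+12\cos\theta_R)z^2+O(z^3).$$
The dependence on the angle is thus invisible at every order in $e$, but it persists as the volume tends to infinity.

Up to orientation, $\theta_RQ$ is the period along Euclidean time of the one-form $(\theta_R/4\pi^2)\int\mathbf B\cdot\delta\mathbf A$ on spatial gauge fields modulo gauge transformations. This form is closed, being locally the differential of a multiple of the Chern–Simons functional. For $\theta_R\neq0$, it fails to be exact precisely in the sectors with magnetic flux. By (4), the angle is absent from the infrared field-strength correlations in the sector $\nu=0$.

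The result holds at fixed lattice spacing and along the sequence $L=M\ell^N$. The mass, which is omitted in [1], is essential here, since it supplies the gap and fixes $\theta_B$. The proof does not cover $\mu=0$, where the determinant can vanish, and it does not assert that $\theta_R=\theta_B$ at nonzero charge.
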